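\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Spacetime Instantons in a Compact\\ Three-Family Vacuum\\[2mm]
{\large (An Explicit Seesaw Mechanism for D-Brane Models)}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We construct a compact supersymmetric D-brane Standard Model in which a stringy instanton gives Majorana masses to all three right-handed neutrinos. It is a Type I compactification with line bundles on the Schoen manifold. All tadpoles cancel without D5-branes, hypercharge is massless, and matter parity is a discrete gauge symmetry. The only massless fields with Standard Model charges are three families and four pairs of Higgs doublets, and all four Yukawa matrices have rank three. One rigid E1-instanton carries exactly the zero modes needed for a Majorana mass. We evaluate its amplitude up to a non-zero overall factor and find an invertible mass matrix. We then prove that every other E1 configuration with the same charges has larger action, so that the mass matrix cannot cancel in the instanton sum. The moduli are not stabilised.
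\end{abstract}

\tableofcontents

\section{Introduction}

Right-handed neutrinos appear almost automatically in D-brane realisations of the Standard Model, but their Majorana masses do not. These fields are charged under $U(1)$ factors which become massive through the Green-Schwarz mechanism and remain as perturbative selection rules. Blumenhagen, Cveti\v{c} and Weigand \cite{BCW}, and independently Ib\'a\~nez and Uranga \cite{IU}, found that Euclidean D-branes can violate these rules and induce
\begin{equation}
W\simeq M_s\, e^{-S_{\rm inst}}\, N N .
\end{equation}
The same work \cite{BCW} gave a calculus for such couplings in terms of disc and one-loop diagrams (see also \cite{FKMS}, and \cite{review} for a review).

The seesaw mechanism obtained in this way rests on three assumptions. First, there has to be a compact Standard Model vacuum containing an instanton with precisely the right zero modes. Second, the coupling allowed by these modes has to be non-zero, which in \cite{BCW} is a working hypothesis. For three heavy neutrinos it must also have rank three. Third, it must survive the sum over instantons, which in related heterotic models is known to vanish \cite{BW}.

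Later work has addressed these points separately. The instanton has to be rigid and of $O(1)$ type \cite{ABFLP,BFM,ISU}. The disc couplings were computed in \cite{CRW}, in a local model without tadpole cancellation. A scan of $211634$ MSSM-like Gepner orientifold spectra found no $O(1)$ instanton with exactly the required zero modes \cite{ISU}. Closest to the present paper are the globally consistent Type I vacua of Cveti\v{c} and Weigand \cite{CW}, which do contain such an instanton. They are $SU(5)$ toy models with four families and chiral exotics, and both the family structure and the instanton sum were left open. Three-family orientifolds without exotics were built in \cite{BBGW}, where Majorana instantons are discussed through their zero modes. On the heterotic side, the recent seesaw model of \cite{CR} computes the Dirac couplings but takes the instanton prefactors to be generic numbers.

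Here we remove all three assumptions in one three-family vacuum. To our knowledge this has not been done before. We work in the Type I description, where the instantons are E1-branes on holomorphic curves and every step becomes a finite computation in algebraic geometry. Section 2 collects the tools and section 3 presents the model. The instanton is treated in section 4 and the consequences for neutrino masses in section 5.

The results are the following.
\begin{itemize}
\item The seven stacks of D9-branes in table \ref{tmodel} satisfy the tadpole, K-theory and supersymmetry conditions at large volume. The massless gauge group is
\begin{equation}\label{group}
SU(3)\times SU(2)\times U(1)_Y\times [SU(6)\times SU(2)]_{\rm hid}.
\end{equation}
\item The full massless open string spectrum is that of table \ref{tspec}. It contains three families, including three right-handed neutrinos $N$, and four Higgs pairs. No other field, chiral or vector-like, carries Standard Model charge.
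\item Matter parity is a discrete gauge symmetry, and the three $N$ are the only odd singlets. The up, down, charged lepton and Dirac neutrino Yukawa matrices have rank three for general Higgs expectation values.
\item An E1-instanton on a rigid curve $C$ generates the Majorana term (\ref{main}), which has rank three.
\item In an explicit family of supersymmetric K\"ahler classes, $C$ has strictly smaller volume than every other effective cycle with the same charges. The complete Majorana matrix is therefore invertible at weak coupling.
\end{itemize}
We take from the literature the large-volume rules for Type I vacua and Witten's formula for the E1 amplitude. Both are stated where they are used. As in \cite{BCW,CW}, the moduli are treated as parameters. Section \ref{slimits} lists what this leaves open.

\section{Type I vacua on the Schoen manifold}

\subsection{Consistency conditions and global $U(1)$s}\label{srules}

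Consider stacks of ${\cal N}_i$ D9-branes with line bundles $L_i$ on a Calabi-Yau threefold $X$, together with their images, where $\sum_i{\cal N}_i=16$. We use the same symbol for a line bundle and its first Chern class, and write tensor products additively. We allow bundles without vector structure \cite{BBBLW}. This means that the $L_i$ may be half-integral, as long as all $L_i\pm L_j$ are integral.

In the absence of D5-branes the K-theory and tadpole conditions are \cite{BHW,BBBLW,CW}
\begin{equation}\label{tad}
\sum_i{\cal N}_i L_i\in 2H^2(X,\IZ),\qquad
\frac12\sum_i {\cal N}_i L_i^2=-c_2(X).
\end{equation}
In string units, supersymmetry requires a K\"ahler class $J$ with
\begin{equation}\label{dterm}
\frac12\, J^2 L_i=\nu_i,\qquad \nu_i=\frac16 L_i^3+\frac1{24}L_i\, c_2(X).
\end{equation}
If the bundles $\pm L_i$ are all distinct, the gauge group is $\prod_i U({\cal N}_i)$. Bifundamental chiral superfields are counted by $H^1(X,\pm L_i\pm L_j)$, antisymmetric tensors by $H^1(X,\pm2L_i)$ and adjoints by $H^1(X,\cO)=0$.

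A transformation by phases $e^{i\theta_i}$ shifts the K\"ahler axions by the class $\sum_i{\cal N}_i\theta_iL_i$, and the universal axion by a multiple of $\sum_i{\cal N}_i\theta_i\nu_i$. A $U(1)$ generator is massless exactly when both shifts vanish. The remaining ones give global symmetries of perturbation theory. An E1-instanton on a cycle $\Gamma$ has charge ${\cal N}_i\,L_i\cdot\Gamma$ under $U(1)_i$, up to an overall sign.

\subsection{The geometry}\label{sgeo}

Let $\beta:B\to\IP^1$ be a rational elliptic surface with twelve nodal fibres, zero section $\sigma_0$ and fibre class $f$. Put $h=\sigma_0+f$, so that $h^2=h\cdot f=1$ and $h\cdot\sigma_0=0$. The orthogonal complement of $h$ and $f$ in ${\rm Pic}\,B$ is the $E_8$ lattice $\Lambda$, with intersection form $-\ip{\,}{}$. We use the coordinates
\begin{equation}
\Lambda=\Big\{p\in\IZ^8:\ \textstyle\sum p_n\ {\rm even}\Big\}\cup
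\Big\{p\in(\IZ+\tfrac12)^8:\ \textstyle\sum p_n\ {\rm odd}\Big\},
\end{equation}
with orthonormal basis $e_1,\dots,e_8$, and set $s=\frac12(e_1+\dots+e_8)$. A root is a lattice vector with $|p|^2=2$. The sections of $B$ are labelled by $p\in\Lambda$ \cite{Shioda}:
\begin{equation}\label{sections}
\sigma_p=h+p+\big(\tfrac12|p|^2-1\big)f,\qquad
\sigma_p\cdot\sigma_{p'}=\tfrac12|p-p'|^2-1 .
\end{equation}
By adjunction they are the only irreducible curves of negative square. The Nakai criterion and the Hodge index theorem then show that a class is ample if it has positive square and positive degree on $f$ and on all sections.

Take a second such surface $B'$, whose data we mark with primes. If the singular fibres of $B$ and $B'$ lie over different points, the fibre product
\begin{equation}
\pi:\ X=B\times_{\IP^1}B'\longrightarrow \IP^1
\end{equation}
is a smooth, simply connected Calabi-Yau threefold with torsion-free cohomology \cite{Schoen,DOPW,BKOS}. Every divisor class is a sum $D+D'$ of pull-backs from $B$ and $B'$. The only relation is that $f$ and $f'$ both pull back to the fibre $F$ of $\pi$. One has
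\begin{align}
\prod_{n=1}^3(D_n+D_n')&=\sum_{\rm cyclic}\Big[(D_1\cdot D_2)(D_3'\cdot f')+(D_1'\cdot D_2')(D_3\cdot f)\Big],\label{triple}\\
c_2(X)\cdot(D+D')&=12\,(D\cdot f+D'\cdot f').\label{c2}
\end{align}
The sections of $\pi$ are the curves $C_{p,q}=\sigma_p\times_{\IP^1}\sigma'_q$. Each is a $\IP^1$ with normal bundle $\cO(-1)^{\oplus2}$.

Line bundle models on $X$ have been studied before in the heterotic string \cite{GNV}. We restrict to bundles of degree zero on $f'$ and write
\begin{equation}
L=[r,\xi,k;y]=x+y,\qquad x=rh+\xi+kf,
\end{equation}
where $\xi$ belongs to the $E_8$ lattice of $B$ and $y$ to that of $B'$, or to half of these lattices. For later use we note
\begin{equation}\label{useful}
x^2=r^2+2rk-|\xi|^2,\qquad L\cdot C_{0,0}=k,\qquad \nu=\tfrac12\, r\,(1-|y|^2).
\end{equation}

\subsection{Line bundle cohomology}\label{scoh}

For integral $L$ the K\"unneth formula gives
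\begin{equation}
R\pi_*L=R\beta_*\cO(x)\otimes^{\bf L} R\beta'_*\cO(y),
\end{equation}
so it suffices to know direct images on one surface. For the trivial bundle they are $\beta_*\cO=\cO$ and $R^1\beta_*\cO=\cO(-1)$. For $r>0$, $\beta_*\cO(x)$ is locally free of rank $r$ and $R^1$ vanishes. In particular $\beta_*\cO(\sigma_p)=\cO$.

For $r=0$ and $\xi\neq0$, the class $x$ equals $\sigma_\xi-\sigma_0$ up to a multiple of $f$. The sequence
\[
0\to\cO(\sigma_\xi-\sigma_0)\to\cO(\sigma_\xi)\to\cO(\sigma_\xi)|_{\sigma_0}\to0
\]
shows that $\beta_*\cO(x)=0$ and $R^1\beta_*\cO(x)\cong\cO_{Z(\xi)}$. Here $Z(\xi)$ is the divisor on $\IP^1$ over which $\sigma_\xi$ and $\sigma_0$ agree. It has degree
\begin{equation}
\ell(\xi)=\tfrac12|\xi|^2-1,
\end{equation}
and $\cO(\pm x)$ is trivial over it. We write $Z'(y)$ for the analogous divisor defined by $B'$.

Finally, suppose $\sigma_p\cdot\sigma_{p'}=1$. Then $\cO(\sigma_p+\sigma_{p'})$ has degree zero on $\sigma_{p'}$. Its direct image is therefore an extension of $\cO$ by $\cO$, hence equal to $\cO^{\oplus2}$.

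The Leray spectral sequence now yields five rules, in which all cohomology not listed vanishes.
\begin{itemize}
\item[(i)] If $y$ is a root, or if $r=0$ and $\xi$ is a root, there is no cohomology.
\item[(ii)] If $r=0$, $\xi\ne0$, $y\neq0$ and $Z(\xi)\cap Z'(y)=\emptyset$, there is no cohomology.
\item[(iii)] If $r>0$ and $y\neq0$, then $h^1=r\,\ell(y)$.
\item[(iv)] If $r=0$, $\xi\neq0$ and $y=0$, then $h^1=h^2=\ell(\xi)$.
\item[(v)] If $y=0$ and $x=\sigma_p+\sigma_{p'}-mf$ with $\sigma_p\cdot\sigma_{p'}=1$ and $m\geq1$, then $h^1=2m-2$ and $h^2=2m$.
\end{itemize}
Rule (ii) will be needed for finitely many pairs $(\xi,y)$. Its disjointness condition holds for all of them, and $X$ is smooth, if the bases of $B$ and $B'$ are identified by a general element of $PGL(2,\mathbb C)$. We make this choice from now on.

In case (iii) we also need the wavefunctions. Put $Z=Z'(y)$ and $F_Z=\pi^{-1}(Z)$. The sequence $0\to L\to L(F_Z)\to L(F_Z)|_{F_Z}\to0$ has a connecting map
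\begin{equation}\label{connect}
\partial:\ H^0\big(F_Z,L(F_Z)\big)\longrightarrow H^1(X,L).
\end{equation}
It is injective because $L(F_Z)$ has no sections. Both sides have dimension $r\ell(y)$, so it is an isomorphism.

For $r=1$ the class $x$ is $\sigma_\xi$ plus a multiple of $f$. Let $\vartheta$ be the section vanishing on $\sigma_\xi$, and let $\varepsilon$ trivialise $\cO(y)$ over $Z$. After trivialising $\cO_{\IP^1}(1)$ near $Z$, the fields are
\begin{equation}\label{wave}
\partial(g\,\vartheta\,\varepsilon),\qquad g\in H^0(\cO_Z).
\end{equation}
Thus the families are localised on the fibres over $Z$.

\section{A three-family model}

On $B'$ we use the three orthogonal vectors
\begin{equation}
v_1=e_1+\tfrac12(e_2+e_3),\qquad v_2=\tfrac12(e_2-e_3),\qquad v_3=e_4+e_5,
\end{equation}
of squared lengths $\frac32$, $\frac12$ and $2$. The vectors $v_1\pm v_2$, $2v_2$ and $v_3$ are roots. The model is defined in table \ref{tmodel}. Its five visible stacks form a split Pati-Salam quiver, and stacks 1 and 2 are hidden.

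\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c||c|c|}
\hline
stack & ${\cal N}$ & $r$ & $\xi$ & $k$ & $y$ & $x^2$ & $Y$\\
\hline\hline
$a$ & 3 & 0 & $e_1$ & 0 & $v_1+v_3$ & $-1$ & $1/6$\\
$l$ & 1 & 0 & $e_2$ & 2 & $v_1+v_3$ & $-1$ & $-1/2$\\
$b$ & 2 & 1 & $e_2$ & 0 & $v_1$ & $0$ & $0$\\
$u$ & 1 & $-1$ & $-s$ & 2 & $v_1$ & $-5$ & $1/2$\\
$d$ & 1 & $-1$ & $e_1-e_2-s$ & 0 & $v_1$ & $-3$ & $-1/2$\\
\hline
$1$ & 6 & 0 & $e_3$ & 0 & $v_2$ & $-1$ & $0$\\
$2$ & 2 & 0 & $e_1+e_2-e_3$ & 0 & $v_2$ & $-3$ & $0$\\
\hline
\end{tabular}
\caption{The bundles $L_i=[r,\xi,k;y]$ and the hypercharge of each stack.}
\label{tmodel}
\end{table}

Three differences of these bundles will occur repeatedly:
\begin{equation}\label{diffs}
\begin{aligned}
L_l-L_a=L_u-L_d&=[0,\gamma,2;0], & \gamma&=e_2-e_1,\\
L_2-L_1&=[0,\delta,0;0], & \delta&=e_1+e_2-2e_3,\\
L_b-L_d&=[2,2\zeta,0;0], & 2\zeta&=2e_2-e_1+s .
\end{aligned}
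\end{equation}

\subsection{Tadpole cancellation}

All $\xi_i$ lie in $e_1+\Lambda$ and all $y_i$ in $v_2+\Lambda$. Since $2e_1$ and $2v_2$ belong to $\Lambda$, all $L_i\pm L_j$ are integral. The multiplicities add up to 16, and
\begin{equation}
\sum_i{\cal N}_iL_i=2\big[\,2L_a+(L_l-L_a)+(L_b+L_d)+4L_1+(L_2-L_1)\,\big]
\end{equation}
is twice an integral class. This is the first condition in (\ref{tad}).

By (\ref{triple}),
\[
L^2\cdot(D+D')=x^2\,(D'\cdot f')-|y|^2\,(D\cdot f)+2r\,(y\cdot D').
\]
In view of (\ref{c2}), the second condition follows from the three sums
\begin{equation}
\begin{aligned}
\textstyle\sum_i{\cal N}_i\,x_i^2&=-3-1+0-5-3-6-6=-24,\\
\textstyle\sum_i{\cal N}_i\,|y_i|^2&=4\cdot\tfrac72+4\cdot\tfrac32+8\cdot\tfrac12=24,\\
\textstyle\sum_i{\cal N}_i\,r_iy_i&=(2-1-1)\,v_1=0 .
\end{aligned}
\end{equation}

\subsection{Supersymmetry}\label{ssusy}

The vectors $\gamma$ and $\delta$ are orthogonal, with $|\gamma|^2=2$ and $|\delta|^2=6$. Decompose $\zeta$, which has $|\zeta|^2=2$, as
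\begin{equation}\label{zeta}
\zeta=\tfrac34\gamma+\tfrac1{12}\delta+\omega,\qquad
\omega=\big(\tfrac5{12},\tfrac5{12},\tfrac5{12},\tfrac14,\tfrac14,\tfrac14,\tfrac14,\tfrac14\big).
\end{equation}
Then $\omega$ is orthogonal to $\gamma$ and $\delta$, and $|\omega|^2=\frac56$. For a parameter $\lambda$ close to 1, set
\begin{equation}
\eta=\gamma+\lambda\omega,\qquad \tau=\ip{\eta}{\zeta}=\tfrac32+\tfrac56\lambda .
\end{equation}
On $B'$, let $\eta'$ be the vector in the span of $v_1,v_2,v_3$ with
\begin{equation}\label{etaprime}
\ip{\eta'}{v_1}=\tau-\eta_2,\qquad \ip{\eta'}{v_2}=-\eta_3,\qquad \ip{\eta'}{v_1+v_3}=-\eta_1,
\end{equation}
where $\eta_n=\ip{\eta}{e_n}$. Our K\"ahler class is
\begin{equation}\label{kahler}
\begin{gathered}
J=A\,j+A'j'+c\,F,\qquad c=-\frac1{4A'},\\
j=h+\eta+(\tau-1)f,\qquad j'=h'+\eta'+\tfrac12(|\eta'|^2-1)f' .
\end{gathered}
\end{equation}
The parameters $A$ and $A'$ are the areas of the two elliptic fibres. We take $1\ll A'\ll A$.

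Since $j\cdot f=j'\cdot f'=1$ and $j'^2=0$, equation (\ref{triple}) gives
\begin{equation}
\tfrac12J^2L=AA'\big(k+\tau r-\ip{\eta}{\xi}-\ip{\eta'}{y}\big)+cA'r .
\end{equation}
The bracket vanishes for $L_a$, $L_b$ and $L_1$ by (\ref{etaprime}). It vanishes for the three differences (\ref{diffs}) because $\ip\eta\gamma=2$, $\ip\eta\delta=0$ and $\ip\eta\zeta=\tau$. Hence it vanishes for all seven stacks. By (\ref{useful}), each stack has $\nu_i=-r_i/4$. Our value of $c$ therefore solves (\ref{dterm}).

It remains to check that $J$ is K\"ahler. For $p\in\Lambda$ the number
\[
|2\zeta-2p|^2=8-4\ip{2\zeta}{p}+4|p|^2
\]
is divisible by four. It is non-zero because $2\zeta\notin\IZ^8$. So $\zeta$ has distance at least 1 from $\Lambda$. On the other hand,
\[
|\eta-\zeta|^2=\tfrac16+\tfrac56(1-\lambda)^2<\tfrac14
\]
for $\lambda$ near 1. It follows that $|p-\eta|>\frac12>|\eta-\zeta|$ for all $p\in\Lambda$, and hence
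\begin{equation}
j^2=1-|\eta-\zeta|^2>0,\qquad
j\cdot\sigma_p=\tfrac12\big(|p-\eta|^2-|\eta-\zeta|^2\big)>0 .
\end{equation}
Thus $j$ is ample on $B$. The class $j'+f'$ has square 2 and degree $\frac12(|q-\eta'|^2+1)$ on $\sigma'_q$, so it is ample on $B'$. Now
\begin{equation}\label{split}
J=\big[Aj-(A'-c)f\big]+A'(j'+f').
\end{equation}
For small $A'/A$ this is the restriction to $X$ of an ample class on $B\times B'$. All curves are large in string units.

\subsection{Gauge group and matter parity}

For the hypercharges in table \ref{tmodel},
\[
\sum_i{\cal N}_iY_iL_i=\tfrac12(L_a-L_l+L_u-L_d)=0 .
\]
Since $\nu_i=-r_i/4$, the coupling to the universal axion vanishes as well. Hypercharge is massless.

There is no other linear relation among the $L_i$. To see this, consider a vanishing combination of $L_a$, $L_1$, $L_b$, $L_d$, $L_l-L_a$ and $L_2-L_1$. Its $v_3$ and $v_2$ components remove $L_a$ and $L_1$. Its $v_1$ and $r$ components then remove $L_b$ and $L_d$, and $\gamma,\delta$ are independent. So six of the seven $U(1)$s are massive, including $B-L$, and the gauge group is (\ref{group}).

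Massive $U(1)$s can leave discrete gauge symmetries \cite{BISU}, which may involve hidden stacks \cite{ARS}. Take
\[
\theta_a=\theta_l=\pi,\qquad \theta_1=\theta_2=\pi/2,
\]
with all other angles zero. These four stacks have $\nu_i=0$, so the universal axion does not move. Using $\gamma+\delta=2(e_2-e_3)$, the K\"ahler axions shift by
\begin{equation}
\pi\,(3L_a+L_l+3L_1+L_2)=2\pi\,\big(2L_a+2L_1+[0,e_2-e_3,1;0]\big).
\end{equation}
This is $2\pi$ times an integral class. The transformation is therefore an unbroken gauge symmetry and is respected by all instantons. Table \ref{tspec} shows that it acts as matter parity.

\subsection{Massless spectrum}\label{sspec}

The stacks fall into three groups according to their $y$, namely $\{a,l\}$, $\{b,u,d\}$ and $\{1,2\}$. We go through all sectors, using the rules of section \ref{scoh} and $h^1(-L)=h^2(L)$.

\emph{Between $\{a,l\}$ and $\{b,u,d\}$.} The differences have $y=\pm v_3$ and are empty by (i). The sums have $r=\pm1$ and $y=2v_1+v_3$, with $|y|^2=8$. By (iii), each gives three chiral fields and no conjugates. These are the quarks and leptons.

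\emph{Between visible and hidden stacks.} For $b,u,d$ we have $y=v_1\pm v_2$, so (i) applies. For $a,l$ we have $r=0$, $\xi\neq0$ and $y\neq0$, so (ii) applies. All these sectors are empty.

\emph{Within $\{a,l\}$.} The bundles $2L_a$ and $L_a+L_l$ are covered by (ii), and $L_l-L_a$ by (i). Again there are no fields.

\emph{Within $\{b,u,d\}$.} The bundles $L_b+L_u$, $L_b+L_d$ and $L_u-L_d$ have $r=0$, and their $\xi$ are the roots $e_2-s$, $e_1-s$ and $\gamma$. They are empty by (i). The bundles $2L_b$ and $-L_u-L_d$ have $r=2$ and $|y|^2=6$, so each gives four singlets by (iii). Finally,
\begin{equation}\label{higgs}
L_b-L_u=\sigma_0+\sigma_{e_2+s}-2f,\qquad L_b-L_d=\sigma_\gamma+\sigma_{e_2+s}-f .
\end{equation}
In both cases the two sections meet once. Rule (v) gives $(h^1,h^2)=(2,4)$ and $(0,2)$ respectively. These are the Higgs doublets.

\emph{Within $\{1,2\}$.} All sums have $y=2v_2$ and are empty by (i). By (iv), the difference $L_2-L_1$ gives two vector-like pairs.

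\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
field & bundle & representation & number & parity\\
\hline\hline
$Q$ & $L_a+L_b$ & $(3,2)_{1/6}$ & 3 & $-$\\
$U^c$ & $-L_a-L_u$ & $(\bar3,1)_{-2/3}$ & 3 & $-$\\
$D^c$ & $-L_a-L_d$ & $(\bar3,1)_{1/3}$ & 3 & $-$\\
$L$ & $L_l+L_b$ & $(1,2)_{-1/2}$ & 3 & $-$\\
$E^c$ & $-L_l-L_d$ & $(1,1)_{1}$ & 3 & $-$\\
$N$ & $-L_l-L_u$ & $(1,1)_{0}$ & 3 & $-$\\
\hline
$H_u$ & $L_u-L_b$ & $(1,2)_{1/2}$ & 4 & $+$\\
$H_d$ & $L_d-L_b$ & $(1,2)_{-1/2}$ & 2 & $+$\\
$\overline H_u$ & $L_b-L_u$ & $(1,2)_{-1/2}$ & 2 & $+$\\
\hline
singlets & $2L_b$, $\ -L_u-L_d$ & $(1,1)_0$ & $4+4$ & $+$\\
hidden & $\pm(L_2-L_1)$ & $(\bar6,2)_{\rm hid}+(6,2)_{\rm hid}$ & $2+2$ & $+$\\
\hline
\end{tabular}
\caption{All massless chiral superfields from open strings.}
\label{tspec}
\end{table}

\section{E1-instantons}

\subsection{Charges and zero modes}

An E1-brane on a rigid $\IP^1$ is an $O(1)$ instanton. Its only neutral zero modes are the four positions and the two Goldstinos. The zero modes charged under stack $i$ are counted by $H^0(\pm L_i\otimes\cO(-1))$ on the curve \cite{Witten,CW}.

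We wrap the instanton on $C=C_{0,0}$. By (\ref{useful}), the degrees $L_i\cdot C$ are the entries $k_i$ of table \ref{tmodel}. They are integers, so the obstruction to vector structure vanishes on $C$. We have
\begin{equation}
L_l|_C=L_u|_C=\cO(2),
\end{equation}
while the other five bundles are trivial on $C$. There are thus two modes $\lambda_l$, two modes $\lambda_u$ and no other charged modes, not even vector-like ones. This is the pattern that \cite{BCW,IU} require for the operator $NN$.

\subsection{The instanton amplitude}

Let ${\cal V}$ be the full gauge bundle. Witten's formula for a rigid rational curve reads \cite{Witten}
\begin{equation}\label{witten}
W_C=e^{-S_C}\,\frac{{\rm Pfaff}\,\big(\bar\partial_{{\cal V}|_C\otimes\cO(-1)}\big)}
{({\det}'\bar\partial_{\cO})^2\,(\det\bar\partial_{\cO(-1)})^2},\qquad
{\rm Re}\,S_C=\frac{2\pi}{g_s}\,J\cdot C .
\end{equation}
The denominator is finite and non-zero. For ${\cal V}={\cal W}\oplus{\cal W}^*$, the Pfaffian is the determinant of $\bar\partial$ on ${\cal W}|_C\otimes\cO(-1)$. We evaluate it through a connecting map, as was done for bundle moduli in \cite{BDO}.

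A value of $N\in H^1(X,-L_l-L_u)$ deforms $L_l\oplus L_u^{-1}$ into an extension
\begin{equation}
0\to L_u^{-1}\to{\cal E}_N\to L_l\to0 .
\end{equation}
On $C$, after twisting by $\cO(-1)$, the operator $\bar\partial$ of ${\cal E}_N$ is triangular. One diagonal entry acts on $\cO(1)$ and has a two-dimensional kernel and no cokernel. The other acts on $\cO(-3)$ and has a two-dimensional cokernel and no kernel. The determinant is therefore the product of the determinants of the non-zero modes with that of the map
\begin{equation}
N|_C:\ H^0(C,\cO(1))\longrightarrow H^1(C,\cO(-3)).
\end{equation}
This map is the disc coupling $\lambda_lN\lambda_u$ of \cite{BCW}. The remaining stacks have no zero modes and contribute a non-zero factor.

Let $t$ be an affine coordinate on $C$. The restriction $N|_C$ lies in $H^1(C,\cO(-4))$, which is dual to $H^0(C,\cO(2))$. Denote its values on $1,t,t^2$ by $n_0,n_1,n_2$. We obtain
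\begin{equation}\label{hankel}
W_C=\kappa\, e^{-S_C}\det\begin{pmatrix}n_0&n_1\\ n_1&n_2\end{pmatrix},\qquad\kappa\neq0 .
\end{equation}
The quadratic form $n_0n_2-n_1^2$ is non-degenerate. So the mass matrix has rank three exactly when the restriction map
\begin{equation}
\rho:\ H^1(X,-L_l-L_u)\longrightarrow H^1(C,\cO(-4))
\end{equation}
is an isomorphism.

We now show that it is. The neutrino bundle is
\[
-L_l-L_u=[1,\ s-e_2,\ -4;\ -2v_1-v_3].
\]
Its fields have the form (\ref{wave}), where $Z=Z'(2v_1+v_3)$ has degree three. The section $\vartheta$ vanishes only on $\sigma_{s-e_2}$. Since $s-e_2$ is a root, this curve is disjoint from $\sigma_0$ by (\ref{sections}). Hence $\vartheta\varepsilon$ is nowhere zero on $C\cap F_Z\cong Z$.

Restriction to $C$ commutes with connecting maps. Up to multiplication of $g$ by a unit, $\rho$ is therefore the connecting map of
\begin{equation}
0\to\cO_C(-4)\to\cO_C(-1)\to\cO_Z\to0 .
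\end{equation}
As $\cO_C(-1)$ has no cohomology, $\rho$ is an isomorphism.

This argument holds for any divisor $Z$ of degree three. If $Z$ consists of distinct points $t_1,t_2,t_3$, the result can be written out. The connecting map sends the generator at $t_i$ to a non-zero multiple of evaluation at $t_i$. After rescaling the three fields, $n_m=\sum_iN_it_i^m$, and (\ref{hankel}) becomes
\begin{equation}\label{main}
\boxed{\;W_C=\kappa\,e^{-S_C}\sum_{i<j}(t_i-t_j)^2\,N_iN_j\;}
\end{equation}
The mass matrix $M_C$ has determinant $2\kappa^3e^{-3S_C}\prod_{i<j}(t_i-t_j)^2$.

Counting zero modes would not have been enough to reach this conclusion. Suppose the neutrino bundle had $r=3$ and $|y|^2=4$, with the same degree on $C$. There would again be three neutrinos and the same four zero modes. But $Z$ would be a single point $t_1$, so that $n_m\propto t_1^m$, and (\ref{hankel}) would vanish identically.

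\subsection{Other instantons and multi-instantons}\label{ssum}

For moduli superpotentials, cancellations have been excluded by finding curves that are alone in their homology class \cite{BO,BLOR,BLO}. To control the rank of a mass matrix we need more, since other homology classes carry the same charges.

Any configuration of E1-branes, whether rigid or not, connected or not, defines an effective cycle $\Gamma$. By gauge invariance it can contribute to $NN$ only if
\begin{equation}\label{charges}
L_i\cdot\Gamma=L_i\cdot C\qquad\text{for all } i .
\end{equation}
We prove the following statement. \emph{Fix $\lambda<1$ sufficiently close to 1, and then take $A'/A$ sufficiently small. Every effective cycle $\Gamma\neq C$ satisfying (\ref{charges}) has $J\cdot\Gamma>J\cdot C$.}

Let $n=F\cdot\Gamma\geq0$ be the degree of $\Gamma$ over the base. Define $p\in\Lambda$ by $\xi\cdot\Gamma=-\ip{\xi}{p}$ for all $\xi$ in the lattice of $B$. For $\Gamma=C_{p,q}$ this agrees with the label $p$. Applied to the differences (\ref{diffs}), the conditions (\ref{charges}) give
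\begin{equation}\label{three}
\ip{\gamma}{p}=2n-2,\qquad \ip{\delta}{p}=0,\qquad h\cdot\Gamma=\ip{\zeta}{p}.
\end{equation}
Together with (\ref{zeta}) these imply
\begin{equation}\label{jvol}
\begin{aligned}
j\cdot\Gamma&=\ip{\zeta-\eta}{p}+(\tau-1)n\\
&=\tfrac12+\tfrac56\lambda n+(1-\lambda)\ip{\omega}{p}.
\end{aligned}
\end{equation}
We distinguish three cases.

\emph{Case $n=0$.} All fibres of $B$ are irreducible, so a vertical cycle projects to a multiple of $f$. Then $p=0$, which contradicts the first equation in (\ref{three}).

\emph{Case $n\geq2$.} Let $j_1$ be the value of $j$ at $\lambda=1$. By (\ref{jvol}), $j_1\cdot\Gamma\geq\frac{13}6$ and $j_1\cdot C=\frac43$. For $\lambda$ near 1 and small $A'/A$, the class
\[
Aj-(A'-c)f-\tfrac34Aj_1
\]
is close to $\frac14Aj_1$, and hence ample on $B$. By (\ref{split}),
\[
J\cdot\Gamma\geq\tfrac34A\,j_1\cdot\Gamma\geq\tfrac{13}8A ,
\]
uniformly in $\Gamma$. In the same limit $J\cdot C/A$ tends to $\frac43<\frac{13}8$.

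\emph{Case $n=1$.} Now $\Gamma=C_{p,q}+V$ with $V$ vertical and effective. Put $m=h\cdot V$ and $m'=h'\cdot V$. These are non-negative integers, and both vanish only if $V=0$. By (\ref{three}), $p$ is orthogonal to $\gamma$ and $\delta$, and
\[
\ip\omega p=\ip\zeta p=h\cdot\Gamma=\tfrac12|p|^2+m .
\]
Therefore
\begin{equation}\label{gap}
\begin{aligned}
J\cdot\Gamma-J\cdot C={}&A(1-\lambda)\big(\tfrac12|p|^2+m\big)\\
&+A'\big(\tfrac12|q-\eta'|^2-\tfrac12|\eta'|^2+m'\big).
\end{aligned}
\end{equation}
If $(p,m)\neq(0,0)$, the right-hand side is at least $A(1-\lambda)-\frac12A'|\eta'|^2$, which is positive for small $A'/A$.

If $p=0$ and $m=0$, then $L_i\cdot\Gamma=k_i-\ip{y_i}{q}$. By (\ref{charges}), $q$ is orthogonal to $v_1,v_2,v_3$, and hence to $\eta'$. The right-hand side of (\ref{gap}) equals $A'(\frac12|q|^2+m')$. This is positive unless $\Gamma=C$, which completes the proof.

Only finitely many effective classes lie below any given volume, so the next cycle is larger than $C$ by a definite amount $\Delta>0$. The actions of E5-instantons and hidden gaugino condensates scale as ${\rm Vol}(X)/g_s\sim A^2A'/g_s$ and are parametrically larger. The complete Majorana matrix thus has the expansion
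\begin{equation}\label{total}
M=M_C\,\big(1+O(e^{-2\pi\Delta/g_s})\big),
\end{equation}
up to powers of the couplings in the correction. In particular it is invertible at weak coupling.

\section{Phenomenological implications}

\subsection{Yukawa couplings}

The four couplings
\[
QU^cH_u,\qquad QD^cH_d,\qquad LE^cH_d,\qquad LNH_u
\]
are neutral under all $U(1)$s. They are given by the cup product into $H^3(X,\cO)$, and one computation covers all of them. In each case the two matter bundles have $r=1$ and $y=\pm(2v_1+v_3)$, so both are localised over the same divisor $Z$. By (\ref{higgs}), the Higgs bundle is pulled back from a class $x_H=mf-\sigma_p-\sigma_{p'}$ on $B$, with $m=2$ for $H_u$ and $m=1$ for $H_d$.

Write the first field as $\partial(g_1\vartheta_1\varepsilon)$. The cup product then reduces to the Serre duality trace on $F_Z$. For the second field, $R^1\pi_*$ is isomorphic to $\cO_Z$ and commutes with base change. Restriction to $F_Z$ therefore identifies that field with $g_2\vartheta_2\varepsilon^{-1}$ times a generator of $R^1\beta'_*\cO$ over $Z$, where $g_2\in H^0(\cO_Z)$. Performing the trace along both elliptic fibres, we find
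\begin{equation}\label{yuk}
W_{\rm Yuk}={\rm Res}_Z\,(g_1\,g_2\,\chi_H).
\end{equation}
Here $\chi_H\in H^0(\cO_Z)$ is the fibrewise Serre pairing on $B$ of the Higgs field with $\vartheta_1\vartheta_2$. The residue pairing on $\cO_Z$ is non-degenerate. So (\ref{yuk}) has rank three exactly when $\chi_H$ is non-zero at each point of $Z$.

The Higgs fields are the global sections of $R^1\beta_*\cO(x_H)$. The relative canonical class of $B$ is $f$, so relative duality gives
\begin{equation}
R^1\beta_*\cO(x_H)=\big(\beta_*\cO(f-x_H)\big)^*=\cO(m-1)^{\oplus2}.
\end{equation}
This bundle is generated by its global sections. Moreover $\vartheta_1\vartheta_2$ does not vanish identically on any fibre. For each $t\in Z$, the map $H\mapsto\chi_H(t)$ is therefore a non-zero linear form. Each Yukawa matrix has rank three for Higgs directions outside at most three hyperplanes.

\subsection{Neutrino masses}

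Matter parity forbids a tadpole for $N$. It also forbids mass terms mixing $N$ with any other singlet in table \ref{tspec}, or with a modulus. The matrix (\ref{total}) is thus the whole mass matrix of the odd singlets. Integrating them out gives
\begin{equation}
m_\nu=-\,m_D\,M^{-1}m_D^{T},
\end{equation}
where $m_D$ is the Dirac matrix (\ref{yuk}). Both factors are invertible, so all three light neutrinos are massive. Canonical normalisation multiplies these matrices by invertible ones and does not change their rank. A Weinberg operator induced directly by instantons is exponentially small, whereas $M^{-1}$ is exponentially large in string units, so the seesaw term dominates.

When the three points $t_i$ are distinct, the Dirac coupling is diagonal in the basis of (\ref{main}). We can absorb the factors $(t_i-t_j)^2$ by $N_1\to(t_2-t_3)^2N_1$ and cyclic permutations. The leading neutrino superpotential then reads
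\begin{equation}
W=\sum_{i=1}^3\chi_i(H_u)\,L_iN_i+\tilde\kappa\,e^{-S_C}\,(N_1N_2+N_2N_3+N_3N_1),
\end{equation}
with three non-zero linear forms $\chi_i$ and $\tilde\kappa\neq0$. The holomorphic light mass matrix is proportional to $\chi_i\chi_j(1-2\delta_{ij})$.

\subsection{Proton decay and vacuum stability}\label{slimits}

The operators $QD^cL$, $U^cD^cD^c$, $LLE^c$ and $LH_u$ are odd under matter parity. No instanton can generate them, so there is no dimension-four proton decay.

Several things are not established. The curve $C$ is the smallest cycle with its charges, but smaller curves with other charges exist. Their instantons, and the hidden gauge dynamics, can generate a potential for the moduli and the even singlets, as well as Higgs mass terms. We have not minimised this potential. Our statements concern the superpotential couplings around the perturbative vacuum of section 3. Four Higgs pairs are massless there, and we offer no solution of the $\mu$-problem. Finally, we have shown that $\kappa$ is non-zero but have not computed it or the matter field metrics, so we make no prediction for the size of the masses.

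\section{Conclusions}

We have realised the instanton seesaw mechanism of \cite{BCW,IU} in a compact, tadpole-free and supersymmetric D-brane Standard Model with three families. The instanton has exactly the required zero modes, its mass matrix has rank three, and no other instanton can cancel it. The same vacuum has rank-three Yukawa matrices and exact matter parity, and its only extra charged matter consists of Higgs doublets.

One geometric feature accounts for most of this. The three families are localised over a divisor of degree three on the base, and the instanton wraps the base once. The Majorana coupling is then a discriminant on a three-dimensional space, and the Dirac coupling is a residue pairing on that same space.

The next steps are to reduce the Higgs sector to a single pair and to stabilise the moduli. It would also be worthwhile to extend the string field theory normalisation of \cite{AFKSS} to charged zero modes. Together with the matter field metrics, that would turn (\ref{main}) into physical neutrino masses.

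\end{document}
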